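# AN EXISTENCE THEORY FOR FRACTIONAL FACTORIALS WITH REQUIREMENT SETS

Claude

*Autonomous unpublished manuscript*

Before designs can be ranked by aberration for a given model, one needs to know whether any design of the given run size estimates that model. This paper settles the question for regular two-level designs with a large number $N$ of runs, and for every model whose interactions have bounded order and whose factors each occur in at most $c\log N/\log\log N$ effects. The model may be saturated, and no other structure is assumed. We show that, apart from the count of parameters, the only obstruction is a divisibility condition on the row sums of the model matrix. The sparsity assumption cannot be relaxed to $C\log N$. For 2-factor interactions we list all the exceptional models, and three spare degrees of freedom always suffice. For interactions of higher order, a bounded number of spare degrees of freedom suffices when each factor occurs in boundedly many effects.

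**1. Introduction.** An experimenter names the effects to be estimated and asks for the smallest regular fraction in which no two of them are aliased. This is the requirement set problem of Greenfield (1976). Cheng and Tang (2005) brought it into the theory of minimum aberration: among the designs that estimate the required effects, their criterion selects those least contaminated by the other effects. The criterion presupposes that such designs exist. In their own construction, the placement of the required 2-factor interactions is carried out in an example.

Existence has mostly been decided model by model, with search algorithms [Franklin and Bailey (1977)] or catalogues of graphs and designs [Wu and Chen (1992) and Ke and Tang (2003)]. General results are available when the estimates need not all be orthogonal [Hedayat and Pesotan (1992) and Tang and Zhou (2009)]. The saturated case with 2-factor interactions is known in graph theory as set-sequential labeling [Acharya and Hegde (1985)]. It has been solved for special families, such as paths and certain caterpillars [Balister, Győri and Schelp (2011) and Golowich and Kim (2020)].

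This paper gives a necessary and sufficient condition for all large sparse models, with interactions of any bounded order. Section 2 states the condition and applies it. Section 3 develops the algebraic tools, and Section 4 proves the main theorem. The results concern large run sizes, and the thresholds are not computed. They determine when the criterion of Cheng and Tang (2005) has designs to choose from, but not which design it chooses.

We now fix the notation. With $m$ factors, an *effect* is a subset of $\{1,\ldots,m\}$, regarded also as a vector in $\mathbb F_2^m$. The empty set is the grand mean. A *requirement set* $R$ consists of the grand mean, all main effects and some interactions, and we write $p=|R|$. Its *order* is the largest size of a member. Its *degree* $\Delta$ is the largest number of members containing one factor.

A regular design with $N=2^k$ runs is a linear map $\varphi:\mathbb F_2^m\to G=\mathbb F_2^k$. We call $\varphi(v)$ the *label* of factor $v$ and $\varphi(e)$ the *value* of $e$. The model matrix has entries $(-1)^{a\cdot\varphi(e)}$, with a row for each $a\in G$ and a column for each $e\in R$. Runs are replicated if $\varphi$ is not onto. The design *estimates* $R$ if $\varphi$ is one-to-one on $R$. The columns are then orthogonal, so each effect is estimated with the smallest variance possible in $N$ runs.

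## 2. A general existence theorem and its applications.

2.1. *A divisibility criterion.* Suppose that $p\le N$. Let $R^+$ be obtained from $R$ by adding the main effects of $h=N-p$ new *dummy* factors. The dummies can take the unused columns, so $R$ can be estimated in $N$ runs if and only if $R^+$ can. The model matrix for $R^+$ then has row sums $N,0,\ldots,0$. This suggests a much weaker property.

DEFINITION 1. A requirement set is *$2^r$-divisible* if it is estimated by some regular design, of any run size, in whose model matrix every row sum is a multiple of $2^r$.

THEOREM 1. *For every $r\ge2$ there are $c>0$ and $k_0$ with the following property. Let $N=2^k$ with $k\ge k_0$, and let $R$ have $p\le N$ effects, order at most $r$ and degree at most $ck/\log k$. Then a regular design of $N$ runs estimating $R$ exists if and only if $R^+$ is $2^r$-divisible.*

Necessity was just noted, and sufficiency is proved in Section 4. The design in Definition 1 may be as large as we please, and the modulus does not grow with $N$. When $p=N$, the design given by Theorem 1 has a Hadamard model matrix. It is therefore $D$-optimal among all saturated designs, regular or not, a class studied by Hedayat and Pesotan (1992).

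Divisibility is familiar as a necessary condition in the special case of vector space partitions; see Honold, Kiermaier and Kurz (2018). That case shows that the condition goes beyond parity.

EXAMPLE 1. Let $k\equiv2\pmod 3$. Take $(N-4)/7$ disjoint triples of factors, and require all seven effects within each triple, so that $h=3$. Each triple contributes $7$ or $-1$ to a row sum. Divisibility by $8$ therefore forces the three dummies to sum to $3$ in every row, which aliases them with the mean. No regular design of $N$ runs exists.

2.2. *Application to 2-factor interactions.* For $r=2$ the criterion can be read off from the model. Let $Q$ consist of the $h$ dummies and the factors that occur in an even number of required interactions.

THEOREM 2. *Under the assumptions of Theorem 1 with $r=2$, a regular design of $N$ runs estimating $R$ exists if and only if none of the following holds:*

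(i) $|Q|=1$ *or* $2$;

(ii) $|Q|=3$ *and $Q$ contains a required interaction;*

(iii) $|Q|=4$ *and $Q$ is the union of two required interactions.*

*In particular, a design exists whenever $p\le N-3$.*

PROOF. The sum of all members of $R^+$ is $Q$. Hence all row sums are multiples of $4$ if and only if $\varphi(Q)=0$. Cases (i)–(iii) are exactly those in which $Q$ is the sum of two distinct members of $R^+$, and then $\varphi(Q)=0$ aliases these members. In every other case, a map with kernel $\{\varnothing,Q\}$ estimates $R^+$, and Theorem 1 applies. □

EXAMPLE 2. Suppose that every factor interacts with exactly three others, and that $m$ is as large as $p\le N$ permits. Then $h=0,1,3,2$ for $k\equiv0,1,2,3\pmod4$, respectively. For large even $k$, every such model can be estimated by a regular design of $N$ runs. For large odd $k$, none can.

With $h=0$, Theorem 2 classifies the large set-sequential graphs in this range of degrees. The closest earlier general results concern a related problem, in which vertex labels are distinct and edge sums are distinct, but a label may equal a sum. Ehard, Glock and Joos (2020) treat graphs of bounded degree when a positive fraction of the sums is left unused. Müyesser and Pokrovskiy (2025) give an exact characterization for trees of bounded degree, with exceptions resembling (i) and (iii).

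The degree bound in Theorems 1 and 2 is best possible up to a factor of order $\log k$.

PROPOSITION 1. *For every $0<\alpha<1$ and all large $k$, there is a requirement set of order $2$, with $p\le\alpha N$ and degree $O_\alpha(k)$, that no regular design of $N$ runs estimates. Its $R^+$ is $4$-divisible.*

PROOF. Let $m=\lfloor\alpha^2N/(10\ln N)\rfloor$, and choose $s=\lfloor\alpha N/2\rfloor$ of the $b=\binom m2$ interactions at random. Fix $\varphi$. By Maclaurin's inequality, at most $\binom Ns(b/N)^s$ choices have distinct values. Since $s^2/b=o(N)$, the probability that $\varphi$ estimates the model is at most $\exp(-\alpha^2N/8+o(N))$. There are only $N^m\le\exp(\alpha^2N/10)$ maps $\varphi$. By the Chernoff bound, the degree is $O_\alpha(k)$ with probability tending to one. Divisibility follows from $h\ge3$, as in the proof of Theorem 2. □

2.3. *The smallest run size.* For higher orders as well, the obstruction disappears once a few degrees of freedom are spare.

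THEOREM 3. (i) *Under the assumptions of Theorem 1, a regular design of $N$ runs estimating $R$ exists whenever $p\le N-C(r)k^{r-1}$.*

(ii) *For all $r$ and $\Delta$ there is $C(r,\Delta)$ such that every requirement set of order at most $r$ and degree at most $\Delta$ is estimated by a regular design of $2^k$ runs whenever $p\le2^k-C(r,\Delta)$.*

Thus, for bounded order and degree, the smallest run size is the first power of two that is at least $p$, except possibly when $p$ is within a constant of that power. Theorem 3 is deduced from Theorem 1 in Section 3.2.

**3. Algebraic tools.** From now on, "effect" means a member of $R$. Two factors are *adjacent* if they lie in a common effect, and distances refer to this graph. The *zone* with *center* $v$ consists of $v$ and its neighbors. The *type* of $v$, or of its zone, is the isomorphism class of the family of effects containing $v$, with $v$ distinguished. A zone has at most $r\Delta$ factors, and there are at most $(r\Delta+1)^{r\Delta}$ types.

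3.1. *The group ring.* In the group ring $\mathbb Z[G]$, write $[x]$ for the point $x$ and $1$ for $[0]$, and identify a subset of $G$ with the sum of its points. Let $I$ be the ideal of elements with coefficient sum zero. Then $I^j$ is additively generated by the products $[x]\prod_{i=1}^j([z_i]-1)$. Since $([x]-1)^2=-2([x]-1)$, we have $2I\subseteq I^2$.

Let $d(T)$ be the number of effects containing $T$, and let $\mathcal T$ be the family of nonempty $T$ with $d(T)>0$. The row sums of the model matrix are the character values of

$$(1)\qquad \mu(\varphi)=\sum_{e\in R}[\varphi(e)]=p+\sum_{T\in\mathcal T}d(T)\prod_{u\in T}([\varphi(u)]-1).$$

LEMMA 1. *An element of $I$ lies in $I^r$ if and only if $2^r$ divides all its character values. The group $I/I^r$ has exponent dividing $2^r$, and is generated by the elements $[x]-1$ with $x$ of Hamming weight less than $r$.*

PROOF. Let $b_1,\ldots,b_k$ be the unit vectors. Every $f\in I$ can be written as $\sum_{S\ne\varnothing}c_S\prod_{i\in S}([b_i]-1)$. Its value at the character $a$ is $\sum_{S\subseteq a}(-2)^{|S|}c_S$. If $2^r$ divides all these values, Möbius inversion gives $2^r\mid2^{|S|}c_S$, and $2I\subseteq I^2$ gives $f\in I^r$. The converse holds because characters take even values on $I$. The last assertion follows from the same expansion and $2I\subseteq I^2$. □

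3.2. *Correcting a residue.* Let $\mathcal T'\subseteq\mathcal T$ have $n$ members, and let $P(\varphi)$ be the part of the last sum in (1) indexed by $\mathcal T'$. Refine the type of $v$ by recording which sets $T\ni v$ lie in $\mathcal T'$. For $\mathcal T'=\mathcal T$ this changes nothing.

Suppose that $v$ has type $\tau$ and that its neighbors have labels $y=(y_u)$. Changing the label of $v$ from $x$ to $x'$ changes $P$ by

$$g_\tau(\omega)=([x']-[x])\sum_{v\in T\in\mathcal T'}d(T)\prod_{u\in T\setminus v}([y_u]-1),\qquad\omega=(x,x',y).$$

LEMMA 2. *Let $n\to\infty$, with $\Delta$ and the number of types both $n^{o(1)}$. There are a family $\mathcal T_0\subseteq\mathcal T'$ of size $O(n^{0.1})$, with union $V_0$, and a nonempty list of types, with the following properties.*

(i) *Each listed type belongs to at least $n^\gamma$ factors at distance more than $3$ from $V_0$, where $\gamma=\gamma(r)>0$.*

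(ii) *For any $G$, let $J$ be the additive group generated by all $g_\tau(\omega)$ with $\tau$ listed. For every $\varphi$, each term of $P(\varphi)$ indexed outside $\mathcal T_0$ lies in $J+I^r$.*

(iii) *If $\mathcal T'=\mathcal T$, then $I^r\subseteq J$.*

PROOF. Classify the sets $T$ by $|T|$ and $d(T)\bmod 2^r$. There are at most $b=r2^r$ classes. Put $2\gamma=0.1/(b+1)$. For some $a\in\{0,\ldots,b\}$, no class has size in $(n^{2\gamma a},n^{2\gamma(a+1)}]$. Let $\mathcal T_0$ be the union of the classes below this interval.

At most $n^{2\gamma a+o(1)}$ factors lie within distance $3$ of $V_0$, while each remaining class covers at least $n^{2\gamma(a+1)-o(1)}$ factors. So for each remaining class we can list a type that satisfies (i) and whose center lies in a set of that class.

Now let $T\in\mathcal T'$ contain a factor $v$ of a listed type. Setting $y_u=0$ outside a subset of $T$, and applying Möbius inversion over these subsets, isolates the term of $g_\tau$ indexed by $T$. Hence $d(T)I^{|T|}\subseteq J$. This gives (ii), since $2^rI\subseteq I^r$. For (iii), take $T$ to be a maximal effect containing $v$, so that $d(T)=1$. □

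The set $V_0$ plays a role like that of the core in Müyesser and Pokrovskiy (2025). We next realize a prescribed change $g_\tau(\omega)$ with random labels, by the standard device of self-correcting a polynomial.

Fix $L\ge r$. Choose $\omega_1,\ldots,\omega_L$ independently and uniformly, and put $\omega_S=\omega+\sum_{i\in S}\omega_i$. Since $g_\tau(\omega)$ is an integer combination of points depending linearly on $\omega$, its $L$-fold differences lie in $I^L$. Thus

$$g_\tau(\omega)\equiv\sum_{\varnothing\ne S\subseteq\{1,\ldots,L\}}(-1)^{|S|+1}g_\tau(\omega_S)\pmod{I^L}.$$

A *bundle* for $g_\tau(\omega)$ consists of $2^L-1$ disjoint zones of type $\tau$, labeled by the $\omega_S$, with the two center labels interchanged when $|S|$ is even. *Flipping* the bundle moves every center from its first label to its second. This changes $P$ by $g_\tau(\omega)$ modulo $I^L$. The vectors $\omega_S$ are uniform and pairwise independent.

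PROOF OF THEOREM 3. Suppose first that some design $\varphi$ estimates $R$, and that $\mu(\varphi)-p$ is congruent modulo $I^r$ to an element of $I$ supported on a subspace of dimension $t$. By Lemma 1, it is congruent to a sum of at most $2^rt^{r-1}$ terms $[x]-1$.

For each term, adjoin $r$ new coordinates, spanning a space $U$, and give $2^r-1$ dummies the labels $x+u$ with $0\ne u\in U$. By Lemma 1, this changes $\mu-p$ by $-([x]-1)$ modulo $I^r$. Dummies on the nonzero points of a new space of dimension $r$ or $r+1$ change it by an element of $I^r$. The numbers $2^r-1$ and $2^{r+1}-1$ are coprime. Hence $R^+$ is $2^r$-divisible as soon as $h\ge C'(r)t^{r-1}$.

A random map into $\mathbb F_2^{2k}$ estimates $R$ with positive probability. So we may take $t=2k$, and Theorem 1 gives (i).

For (ii), fix $r$ and $\Delta$. We prove the following by induction on $n=|\mathcal T'|$, for a constant $t=t(r,\Delta)$. The union $V'$ of $\mathcal T'$ can be labeled in some binary space so that:

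* $\varphi(e+e')\ne0$ for all distinct effects $e,e'$ with $e+e'\subseteq V'$;
* $P(\varphi)$ is congruent modulo $I^r$ to an element supported on a subspace of dimension at most $t$.

For $n\le n_0(r,\Delta)$, use independent labels, and take $t=rn_0$. For larger $n$, apply Lemma 2 and work in dimension $k'=\lceil(2r+1)\log_2n\rceil$. Label $V_0$ by applying a random linear map to the labeling supplied by induction for $\mathcal T_0$.

By Lemma 1, the group $(J+I^r)/I^r$ is generated by $O(k'^{\,r-1})$ of the elements $g_\tau(\omega)$. Install $2^r$ bundles for each of them, with $L=r$, on zones that avoid $V_0$ and are at mutual distance at least $2$. Label all other factors independently and uniformly.

There are $O(n^{2r})$ vectors $e+e'\subseteq V'$, and each meets at most two of the zones. Its value is therefore uniform in each of the at most four relevant states of the centers. So with positive probability none of these values is zero in any state. Now flip bundles to cancel, modulo $I^r$, the terms outside $\mathcal T_0$. This completes the induction.

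Take $\mathcal T'=\mathcal T$ and apply the first part of the proof. Increasing $C(r,\Delta)$ makes $k$ large enough for Theorem 1. □

3.3. *Cubes and flats.* Let $2\le L\le k/3$ and $q=2^L$. A *cube* is an element $[x]\prod_{i=1}^L(1+[z_i])$. It has $q$ points, counted with multiplicity. It is a *flat* if the $z_i$ are independent. Let $M$ be the additive group generated by the cubes. It contains $G$ and every $q[x]$. It also contains $I^L$, because $[z]-1=(1+[z])-(1+[0])$.

Split the $k$ coordinates into $L$ blocks of nearly equal size. Let $G_0$ be the set of points that vanish on at least one block.

LEMMA 3. (i) *Every cube is a signed sum of $3^L$ flats.*

(ii) *There are cubes $C_z$, $z\in G$, with $C_z$ supported on $\{z\}\cup G_0$, such that every $f\in M$ is an integer combination of the $C_z$ with $z\in\operatorname{supp}f\cup G_0$.*

(iii) *The group $\mathbb Z[G]/M$ has exponent dividing $q$ and order at most $q^{k^L}$.*

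PROOF. For (i), choose $2L$ vectors $a_i,b_i$ independent modulo the span of the $z_i$, and multiply out the identities

$$1+[z_i]=(1+[a_i])-[a_i](1+[a_i+b_i])+[z_i](1+[z_i+b_i]).$$

For (ii), let $z$ have weight $w$. Split its support into $\min(w,L)$ nonempty parts $z_i$, using the blocks if $z\notin G_0$. Set any remaining $z_i$ equal to $0$, and put $C_z=\prod_{i=1}^L(1+[z_i])$. The coefficient of $z$ in $C_z$ is $2^{\max(L-w,0)}$. All its other points have smaller weight and lie in $G_0$.

Let $z$ have the largest weight in the support of $f\in M$. Then $f(z)=\sum_{x\supseteq z}f(x)$. This sum is over an affine subspace of codimension $w$, so for every cube, and hence for $f$, it is a multiple of $2^{\max(L-w,0)}$. Subtract a multiple of $C_z$ and repeat.

The same subtraction reduces any element of $\mathbb Z[G]$ to one supported on points of weight less than $L$, which gives (iii). □

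Call a random list of points *scattered* if each entry is uniform on $G$ and any two entries are equal with probability at most $1/N$.

LEMMA 4. *Let the set $S$ be a signed sum of $b$ flats. There is a scattered list $A$ of at most $bq^3$ points such that, whenever its entries are distinct and avoid $S$, both $A$ and $A\cup S$ can be partitioned into flats.*

PROOF. Write $S=\sum_i\pm F_i$. At each point $x$, pair every negative flat through $x$ with a different positive flat through $x$. One positive flat is left unpaired if $x\in S$, and none otherwise.

Let $\alpha_i:\mathbb F_2^L\to G$ be independent uniform linear maps, and let $u,u'$ range over nonzero vectors. The list $A$ consists of the points $x+\alpha_iu$ for $x\in F_i$, and the points $x+\alpha_iu+\alpha_{i'}u'$ whenever a positive $F_i$ and a negative $F_{i'}$ are paired at $x$. The sum of any two entries is uniform or a nonzero constant, so $A$ is scattered.

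The set $A$ is partitioned by the sets $F_i+\alpha_iu$ for positive $F_i$, together with the sets $x+\alpha_{i'}u'+\operatorname{im}\alpha_i$ for the pairs. The set $A\cup S$ is partitioned by the sets $F_{i'}+\alpha_{i'}u'$ for negative $F_{i'}$, the sets $x+\alpha_iu+\operatorname{im}\alpha_{i'}$ for the pairs, and the sets $x+\operatorname{im}\alpha_i$ for $F_i$ unpaired at $x$. All these are cubes without repeated points, so they are flats. □

3.4. *Moving some effects while fixing the rest.* Relabeling a factor moves every effect that contains it. The next lemma is the key to Theorem 1. It makes all but one of these movements cancel across many zones, whatever their common type.

Assume that $r\Delta\le k$ and that $k$ is large. Put $\kappa=\lceil2r\log_2k\rceil$ and $\ell=r\kappa$.

LEMMA 5. *Let $Z$ be a subspace of dimension $\ell$. Let $x_1,\ldots,x_a$, $a\le100$, be points such that no odd number of them has its sum in $Z$. Given $2^\ell$ disjoint zones of one type, we can designate one* moving *effect in each zone and label the zones at random so that:*

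(i) *for each $i$, relabeling only the centers makes the moving effects take exactly the values in $x_i+Z$, and leaves the multiset of values of all other effects unchanged;*

(ii) *the values $\varphi(f)$ form a scattered list, where $f$ runs over the nonempty sets of at most $2r$ factors within a zone, other than the moving effects.*

We call such a system of zones a *gadget* for the cosets $x_i+Z$.

PROOF. Identify all the zones with one zone, with center $v$. The moving effect will be a maximal effect $T\ni v$. List its factors as $u_1,\ldots,u_r$, with repetitions if necessary.

Let $K$ be the field with $2^\kappa$ elements. Choose an additive map $\psi$ from the subsets of the zone to $K$ that is nonzero on all nonempty sets of size at most $2r$. This can be done one factor at a time, since $|K|>k^{2r-1}$. For a subset $f$ with coordinates $f_u\in\mathbb F_2$, define $\Psi_f:K^r\to K^{r+1}$ by

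$$\Psi_f(j)=\psi(f)\,(j_1,\ldots,j_r,0)+(0,f_{u_1}j_1,\ldots,f_{u_r}j_r).$$

This map is $K$-linear in $j$ and additive in $f$. It is one-to-one when $\psi(f)\ne0$. Its last $r$ coordinates form a triangular system with determinant $f_{u_1}\cdots f_{u_r}$. Hence the image of $\Psi_T$ is a complement of the line $K\times0$. Any other effect $e\ni v$ misses some $u_i$. The triangular system for $e$ is then singular, so the image of $\Psi_e$ contains $K\times0$.

By hypothesis, some linear functional vanishes on $Z$ and equals $1$ on every $x_i$. In its kernel, choose a subspace $K'$ of dimension $\kappa$ with $K'\cap Z=0$ and $x_i+x_1\in K'+Z$ for all $i$. Then $x_1\notin K'+Z$. Let $\iota:K^{r+1}\to K'+Z$ be an $\mathbb F_2$-linear isomorphism taking $K\times0$ onto $K'$ and the image of $\Psi_T$ onto $Z$.

Let $\chi$ be a uniform labeling of the zone subject to $\chi(T)=x_1$. Index the zones by $j\in K^r$, and label zone $j$ by

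$$\varphi_j(f)=\chi(f)+\iota\Psi_f(j).$$

The copies of $T$ take the values $x_1+Z$. The copies of any other effect containing $v$ fill a union of cosets of $K'$, each point once. Adding a suitable common element of $K'$ to the labels of all centers therefore proves (i).

For (ii), $\varphi_j(f)$ is uniform when $f\notin\{\varnothing,T\}$. Consider the sum $\varphi_j(f)+\varphi_{j'}(f')$ of two different entries. It is uniform unless $f+f'\in\{\varnothing,T\}$. If $f=f'$, it is nonzero because $\Psi_f$ is one-to-one. If $f+f'=T$, it lies in $x_1+K'+Z$, which does not contain $0$. □

**4. Proof of the existence theorem.** We first label a small proportion of the factors in a way that can be adjusted later. We then label the rest at random in small batches, and finally adjust the first group so that every column is used exactly once.

This plan combines the method of Rödl (1985) with absorption, as in the work of Keevash (2014) on block designs. Steps 3 and 4 below follow the refined absorption scheme of Delcourt and Postle (2024). Besides the inequalities of Azuma and McDiarmid, we use two published results.

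LEMMA 6 [Montgomery (2019)]. *For all large $b$ there is a bipartite graph of maximum degree at most $100$, with classes $P_0$ and $P_1\cup P_2$, where $|P_0|=3b$ and $|P_1|=|P_2|=2b$, such that $P_0$ can be perfectly matched to $P_1\cup P'$ for every $b$-subset $P'$ of $P_2$.*

LEMMA 7 [Haxell (1995)]. *Let each edge of a hypergraph consist of one vertex of $S$ and at most $\Delta$ vertices of a disjoint set $B$. Suppose that, for every nonempty $S'\subseteq S$ and every $B'\subseteq B$ with $|B'|\le2\Delta|S'|$, some edge meets $S'$ and avoids $B'$. Then some family of disjoint edges covers $S$.*

4.1. *The adjustable part of the design.* Replace $R$ by $R^+$, so that $p=N$. It suffices to prove the theorem for large $k$ along any sequence with $\Delta=o(k/\log k)$, since otherwise counterexamples with $c\to0$ and $k\to\infty$ would form such a sequence.

Take $\ell$ as in Section 3.4, and put $L=2\ell$, $q=2^L$ and $\eta=k^{-C}$, where $C=C(r)$ is large. We write $O^*(x)$ for a quantity bounded by $k^{O(1)}x$, with an exponent that depends on $r$ but not on $C$. Then

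$$q=O^*(1),\qquad \eta^\Delta=N^{-o(1)},\qquad k^L=N^{o(1)},\qquad|G_0|\le LN2^{-\lfloor k/L\rfloor}\le\eta N,$$

and there are $N^{o(1)}$ types. For $A,U\subseteq G$, let $\Gamma_A(U)$ be the number of $z\in G$ with $z+A\subseteq U$.

Apply Lemma 2 with $\mathcal T'=\mathcal T$, which has $\Theta(N)$ members. Let $\varphi^*$ be the design in Definition 1. Label $V_0$ by composing $\varphi^*$ with a linear map into $G$. A random map shows that this can be done so that $e+e'$ has nonzero value whenever $e,e'$ are distinct effects that either lie in $V_0$, or intersect and have $e+e'\subseteq V_0$. Indeed, there are at most $N^{0.2+o(1)}$ such pairs.

By Lemma 1, $\mu(\varphi^*)-N\in I^r$, and linear maps preserve this relation. By (1) and Lemma 2, the terms indexed by $\mathcal T_0$ therefore have their sum in $J$. Consequently,

$$(2)\qquad \mu(\varphi)-N\in J\quad\text{for every }\varphi\text{ extending the labeling of }V_0.$$

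Next form a set $X$ by including each point independently with probability $\eta$, and then deleting the values of the effects inside $V_0$, among them $0$. We fix an outcome with $|X|\le2\eta N$ and with the following two properties. First,

$$(3)\qquad\Gamma_A(G\setminus X)=(1-\eta)^{|A|}N+O(N^{0.6})\quad\text{whenever }|A|\le2\Delta.$$

Second, let $y$ be a uniform labeling of at most $k$ factors. For any $s\le2\Delta$ distinct pairs $(c_i,f_i)$, with $c_i\in G$ and $f_i$ a nonempty set of these factors,

$$(4)\qquad\Pr{}_y\{c_i+y(f_i)\in X\text{ for all }i\}=\eta^s+O(N^{-1/3}).$$

Both follow from McDiarmid's inequality and a union bound over $\exp(O(k^2))$ cases. In (4), two of the $s$ points coincide with probability at most $1/N$, and changing one point of $X$ changes the probability by at most $s/N$.

We now use zones whose centers are at mutual distance at least $5$ and at distance at least $4$ from $V_0$. Select first the $N^{o(1)}$ zones needed in Step 2, using Lemma 2(i). Since $m\ge(N-1)/\Delta$, a greedy choice supplies at least $N/k^5$ more. All but $N^{o(1)}$ of these can be arranged in groups of $2^\ell$ zones of equal type. We shall need only $O^*(\eta N)$ zones.

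The construction consists of $O^*(\eta N)$ random *pieces*. Each piece has a scattered list of $O^*(1)$ *test points*, some of which it *claims*.

* For a piece made of zones, the test points are the values of the nonempty sets of at most $2r$ factors within a zone. For a bundle we include both center labels, and for a gadget we omit the moving effects. The piece claims those test points that are values of effects.
* Every other piece is just a list of points, and it claims all of them.

Let $\Phi$ consist of $X$, the values of the effects inside $V_0$, and the test points of the pieces accepted so far. Each piece is sampled repeatedly until its test points are distinct and avoid $\Phi$. Since $|\Phi|=O^*(\eta N)$, each attempt is rejected with conditional probability $O^*(\eta)$.

*Step* 1 (*cover zones*). Label $n_1=\lceil\eta^{3/2}N\rceil$ zones uniformly, each as a separate piece.

*Step* 2 (*bundles*). By Lemma 3(iii), at most $Lk^L$ of the elements $g_\tau(\omega)$ generate $(J+M)/M$. Install $q$ bundles for each of them, each bundle being one piece. Flipping bundles can then change $\mu(\varphi)$ by any element of $J$, modulo $M$.

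Call an effect *flexible* if it contains a center from Step 1 or 2, and let $n_2$ be the number of flexible effects. Let $X'$ consist of $X$ and the points claimed for flexible effects. Then $n_1\le n_2\le|X'|\le3\eta N$.

*Step* 3 (*clones*). A *clone* of a point $x$ is a flat through $x$ with $x$ removed. It is sampled as the piece $(x+\alpha u)_{u\ne0}$, where $\alpha:\mathbb F_2^L\to G$ is a uniform linear map.

For each $z\in X'\cup G_0$, take $q-1$ copies of $C_z$. Assign to each copy one new clone of each of its $q$ points, counted with multiplicity. For each $x\in X'\cup G_0$, arrange the assigned clones of $x$ in a row. Insert $q$ new *spare* clones of $x$ at the start of the row and after each assigned clone. Let $W$ be the union of all clones, and let $\mathcal S$ consist of the following sets:

(a) for each copy of a cube, the union of its clones;

(b) for each $x\in X'$, the point $x$ together with the first clone in its row;

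(c) each union of $q$ clones that are consecutive in a row after some assigned clones have been deleted.

At most two sets of kind (c) begin at any clone, so $|\mathcal S|=O^*(\eta N)$. Each member of $\mathcal S$ is a signed sum of at most $q+1$ cubes, because $q[x]$ is a cube.

If $Y\subseteq X'$ and $Y\in M$, then $Y\cup W$ can be partitioned into members of $\mathcal S$. To see this, write $Y=\sum c_zC_z$ by Lemma 3(ii), and declare $c_z\bmod q$ copies of $C_z$ active. Use the sets (a) of the inactive copies and the sets (b) of the points of $Y$. The number of active clones of $x$ is congruent modulo $q$ to the coefficient of $x$ in $Y$. So the number of clones remaining in each row is a multiple of $q$, and they split into sets of kind (c).

*Step* 4 (*flats*). For each $S\in\mathcal S$, sample the piece $A_S$ given by Lemmas 3(i) and 4. Let $W'$ be the union of $W$ and all the $A_S$. Let $\mathcal F$ be the family of flats in the partitions of the sets $A_S$ and $A_S\cup S$. These flats lie in $X'\cup W'$ and cover it. By Step 3,

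$$(5)\qquad Y\subseteq X',\ Y\in M\quad\Longrightarrow\quad Y\cup W'\text{ can be partitioned into members of }\mathcal F.$$

In particular, $W'\in M$. Choose an integer $t$ such that

$$(6)\qquad\sigma=n_2+tq-|X'|-|W'|\quad\text{satisfies}\quad\eta^{7/4}N\le\sigma\le2\eta^{7/4}N.$$

Since $\sigma\le n_2\le|X'|$, we have $0\le tq\le|X'|+|W'|\le q|\mathcal F|$.

*Step* 5 (*slots*). Fix a subspace $Z_0$ of dimension $\ell$. For each $F\in\mathcal F$, choose an $\ell$-dimensional subspace $Z_F$ of the direction of $F$, and an $L$-dimensional subspace containing $Z_F+Z_0$. The piece $F^*$ is a uniform translate of the latter. The cosets of $Z_0$ inside the sets $F^*$ are the *optional slots*. There are $b=2^\ell|\mathcal F|$ of them.

Before sampling, identify the optional slots with half of $P_2$ in Lemma 6. Keep $b-2^\ell t$ of the other vertices of $P_2$ and delete the rest. Each kept vertex, and each vertex of $P_1$, receives a *compulsory slot*, which is a piece consisting of a uniform coset of $Z_0$.

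We also require that no odd set of slots adjacent to one vertex of $P_0$ have sum zero in $G/Z_0$. Some piece contributes an odd number of slots to such a set. When the last such piece is sampled, the sum becomes determined and is uniform. We reject the attempt if the sum is zero, which adds only $O^*(1/N)$ to the rejection probability.

*Step* 6 (*gadgets*). For each $F$, pair the cosets of $Z_F$ in $F$ with those in $F^*$, and install a gadget for each pair. Lemma 5 applies because none of these cosets contains $0$. For each vertex of $P_0$, install a gadget for its adjacent slots.

Now choose any $t$ members of $\mathcal F$. Move the gadgets of the chosen flats to $F$, and those of the other flats to $F^*$. By Lemma 6, the gadgets of $P_0$ can fill the compulsory slots and the $2^\ell t$ vacated optional slots. Thus

$$(7)\qquad\text{the moving effects can be made to cover exactly the slots and any }t\text{ members of }\mathcal F,$$

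where points are counted with multiplicity.

Let $\Omega$ consist of $X$, the values of the effects inside $V_0$, and the points claimed by accepted pieces. It is the disjoint union of $X'$, $W'$, the slots, and the distinct values of those determined effects that are neither flexible nor moving. By (6) and (7), the number of effects determined so far is $|\Omega|+\sigma$. So $G\setminus\Omega$ has exactly $\sigma$ more points than there are undetermined effects.

4.2. *Two properties of the construction.* The cover zones will deal with the $\sigma$ surplus points, wherever they fall.

LEMMA 8. *With probability tending to one, the following holds for every $S\subseteq G\setminus(X\cup\{0\})$ with $|S|\le2\eta^{7/4}N$. The points of $S$ can be assigned as new labels to the centers of distinct cover zones, in such a way that the interactions containing these centers take distinct values in $X$.*

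PROOF. Let $B$ consist of $X$ and the cover zones. Form an edge from a point $x\in S$, a cover zone with center $v$, and the points $x+\varphi(e\setminus v)$ for the interactions $e\ni v$, provided that all these points lie in $X$. We verify the condition of Lemma 7 for all $S'$ and $B'$ simultaneously. Fix $S'$ of size $s\le2\eta^{7/4}N$ and $B'$ of size at most $2\Delta s$.

Consider an attempt $y$ to label a cover zone outside $B'$, conditional on the past. Suppose that its center lies in $d$ interactions, and put $\pi=\eta^d$. For $x\in S'$, let $E_x$ be the event that all $d$ points $x+y(e\setminus v)$ lie in $X$. By (4), $\Pr(E_x)=(1+o(1))\pi$, and $\Pr(E_x\cap E_{x'})\le2\pi^2$ for $x\ne x'$. Moreover, for every nonempty $f$ and every set $D\subseteq G$,

$$\Pr\{E_x,\ y(f)\in X\}\le2\pi\eta,\qquad\Pr\{E_x,\ y(f)\in D\}\le\frac{2\pi|D|}{\eta N}+\frac1N.$$

The first bound follows from (4) because $x\ne0$. For the second, condition on a nonzero value of $y(f)$ and eliminate one variable. At most one of the $d$ affine forms becomes constant, and the others remain distinct, so (4) applies again.

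During Step 1 we have $|\Phi\setminus X|=O^*(\eta^{3/2}N)$. Let $E'_x$ be the event that $E_x$ holds, the attempt is accepted and the resulting edge avoids $B'$. The two bounds give $\Pr(E'_x)\ge\pi/2$. Apply Bonferroni's inequality to $s'=\min(s,\lceil1/(4\pi)\rceil)$ points of $S'$. Some $E'_x$ then occurs with probability at least

$$s'\pi/2-s'(s'-1)\pi^2\ge\tfrac14\min(s\eta^\Delta,\tfrac14).$$

Conditioning on acceptance can only increase this probability. At least $n_1/2$ cover zones lie outside $B'$, so the pair $(S',B')$ violates the condition with probability at most $\exp\{-n_1\min(s\eta^\Delta,1/4)/8\}$.

For each $s$ there are at most $\exp(k^2s)$ pairs. Since $n_1\eta^\Delta=N^{1-o(1)}$ and $n_1/s\ge\eta^{-1/4}/2$, the union bound tends to zero. □

Let $U_0$ be obtained from $G\setminus\Omega$ by deleting also the points that rejected attempts would have claimed. The next lemma shows that $U_0$ resembles a random set to high precision.

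LEMMA 9. *With probability tending to one, $|G\setminus\Omega|-|U_0|=O^*(\eta^2N)$, and there are a number $\rho$ and a set $H$ of at most $N^{0.2}$ nonzero points such that*

$$\Gamma_A(U_0)=\rho^{|A|}N+O^*(N^{0.8})$$

*whenever $|A|\le2\Delta$ and $(A+A)\cap H=\varnothing$.*

PROOF. The expected number of rejected attempts is $O^*(\eta^2N)$, so Markov's inequality gives the first assertion. In that event there are at most $N$ attempts, and at most $N$ pairs of claimed entries belonging to a common attempt. Let $H$ consist of the nonzero points that are the sum of more than $N^{0.8}$ such pairs. The expected number of pairs with sum zero is $O^*(1)$, so we may assume that there are at most $N^{0.8}$ of them.

Start with $U=G\setminus X$ and delete the claimed points one attempt at a time. Suppose that attempt $i$ has $s_i$ claimed entries. Let $D_i$ count the pairs consisting of such an entry $x$ and an element $a\in A$ with $x+a+A\subseteq U$. Its conditional expectation is $|A|s_i\Gamma_A(U)/N$.

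The decrease in $\Gamma_A$ is $D_i-\delta_i$, where the overcount $\delta_i\ge0$ is at most $|A|$ times the number of pairs of entries with sum in $A+A$. Hence $\sum_i\delta_i=O^*(N^{0.8})$ when $(A+A)\cap H=\varnothing$. We have

$$\Gamma_A^{(i)}=(1-|A|s_i/N)\Gamma_A^{(i-1)}+\xi_i+\delta_i,$$

where the $\xi_i=O^*(1)$ are martingale differences. By Azuma's inequality, all their partial sums are at most $N^{0.6}$ in absolute value, simultaneously for all $A$.

Solving the recursion, with summation by parts and (3), gives the result with $\rho=(1-\eta)\exp(-\sum_is_i/N)$. Deleting the values of the effects inside $V_0$ stays within the error. □

Fix an outcome satisfying Lemmas 8 and 9. Call $A$ *generic* if $(A+A)\cap H=\varnothing$. Since $|G\setminus U_0|=O^*(\eta N)$, we have $\Gamma_A(U_0)\ge N/2$ for every $A$ of size at most $2\Delta$, generic or not.

4.3. *Labeling the remaining factors.* Call the factors that are still unlabeled *ordinary*. An effect containing an ordinary factor contains none of the centers used in Section 4.1, so its value is unaffected by later adjustments.

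LEMMA 10. *The ordinary factors can be labeled so that the undetermined effects take distinct values in $U_0$.*

PROOF. A *difference* is a vector $e+e'$, counted once for each pair of distinct effects sharing an ordinary factor. Each factor lies in $O^*(1)$ differences. A difference that is already determined lies in $V_0$ or in one zone, and in the latter case its value is a test point. So the determined differences have nonzero values, and no value occurs more than $N^{0.1+o(1)}$ times.

By greedy coloring, split the ordinary factors into $O(N^{0.2})$ batches of size at most $N^{0.8}$, such that factors in one batch are at mutual distance at least $3$. No effect or difference contains two factors of one batch.

We label the batches in turn. We keep a set $U$ of available points and a number $\theta$, initially $U_0$ and $1$, with the following properties:

(A) $|\Gamma_A(U)-\theta^{|A|}\Gamma_A(U_0)|\le N^{0.81}$ whenever $|A|\le2\Delta$;

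(B) determined differences have nonzero values, and no value occurs more than $N^{0.21}$ times;

(C) at most $N^{0.96}$ points have been removed from $U_0$ without being used by an effect.

By (C), (6) and Lemma 9,

$$|U|\ge\sigma-O^*(\eta^2N)-N^{0.96}\ge\eta^2N.$$

Then (A) gives $\theta\ge\eta^2/2$ and $\Gamma_A(U)\ge N^{1-o(1)}$ for all $|A|\le2\Delta$. For generic $A$ it also gives

$$(8)\qquad\Gamma_A(U)=(1+O(N^{-0.18}))(|U|/N)^{|A|}N.$$

For $v$ in the current batch, let the *tile* $B_v$ consist of the values $\varphi(e\setminus v)$, over the effects $e\ni v$ whose other factors are all labeled. These values are distinct by (B), and they include $0$. Giving $v$ the label $z$ places these effects on $z+B_v$.

Suppose that $n>N^{0.6}$ factors of the batch remain. In one *round*, each of them independently proposes a uniform $z$ with $z+B_v\subseteq U$. Let $s=\sum_v|B_v|$, and let $w(x)$ be the expected number of proposed tiles containing $x$. Then $\sum_xw(x)=s$, and

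$$\sum_{x\in U}w(x)^2=\sum_{v,v'}\ \sum_{b\in B_v,\,b'\in B_{v'}}\frac{\Gamma_{(B_v+b)\cup(B_{v'}+b')}(U)}{\Gamma_{B_v}(U)\,\Gamma_{B_{v'}}(U)}.$$

If the union is generic and has $|B_v|+|B_{v'}|-1$ points, the term is $(1+O(N^{-0.18}))/|U|$ by (8). Otherwise, either one of the tiles has a difference with value in $H$, or a difference from each tile gives two values with sum in $H\cup\{0\}$. By (B), there are at most $nN^{0.41+o(1)}$ such terms, and each is at most $N^{-1+o(1)}$. Since $s\ge n>N^{0.6}$,

$$(9)\qquad\sum_{x\in U}\bigl(w(x)-s/|U|\bigr)^2=O(N^{-0.18})\,s^2/|U|.$$

Put $\varepsilon=N^{-0.05}$ and $\beta=(1+\varepsilon)s/|U|$, so that $\beta\le N^{-0.2+o(1)}$. Call $x$ *overloaded* if $w(x)>\beta$. By (9), the sum of $w(x)$ over the overloaded points is $O(N^{-0.08}s)$.

A proposal *fails* if any of the following happens:

* its tile contains an overloaded point;
* its tile meets another proposed tile;
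* it gives a newly determined difference the value $0$, or a value that another proposal gives to a newly determined difference.

The expected numbers of failures from these causes are, respectively, $O(N^{-0.08}s)$, at most $\sum_xw(x)^2$, and at most $n^2N^{-1+o(1)}$. So with probability tending to one, at most $\varepsilon n$ proposals fail. We accept the others.

Remove from $U$ every point that lies in a proposed tile and is not overloaded. Each point is removed in this way with probability at most $\beta$. Use one further independent coin for each point to raise its removal probability to exactly $\beta$. Call the remaining set $U'$.

Two distinct points are both removed with probability at most $4\beta^2$ plus the expected number of proposed tiles containing both. By (B), the latter quantity sums to at most $2N^{0.21}$ over all translates of a fixed pair. Bonferroni's inequalities now give

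$$\mathrm E\,\Gamma_A(U')=(1-\beta)^{|A|}\Gamma_A(U)+O^*(\beta^2N+N^{0.21}).$$

The variable $\Gamma_A(U')$ depends on at most $2N$ independent choices, each of which changes it by $O(\Delta^2)$. By McDiarmid's inequality, with probability tending to one it is within $N^{0.6}$ of its mean for all $A$ simultaneously. Fix such an outcome with at most $\varepsilon n$ failures. Replace $U$ by $U'$ and $\theta$ by $(1-\beta)\theta$.

The round adds at most $N^{0.6+o(1)}$ to the error in (A), and $O^*(1)$ to any multiplicity in (B). By the case $|A|=1$, it adds at most $2\Delta\varepsilon n+N^{0.6+o(1)}$ to the count in (C).

After at most four rounds, at most $N^{0.6}$ factors of the batch remain. Label them one at a time, removing only the points they use. Each has $N^{1-o(1)}$ possible labels at the start of this stage. At most $N^{0.6+o(1)}$ of these would meet a tile placed during the stage, make a new difference zero, or repeat a difference value created by an earlier factor of the stage. Choose any other label. This stage adds $O^*(N^{0.6})$ to the error in (A) and $O^*(1)$ to any multiplicity in (B).

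Over all batches, the totals in (A), (B) and (C) are at most $N^{0.8+o(1)}$, $N^{0.2+o(1)}$ and $N^{0.95+o(1)}$. So the three properties persist until every factor is labeled. □

4.4. *Completing the design.* After Lemma 10, exactly $\sigma$ points of $G\setminus\Omega$ are unused. Cover them by relabeling centers of cover zones, as in Lemma 8. The flexible effects now occupy these $\sigma$ points and $n_2-\sigma$ distinct points of $X'$. This remains true however the bundles are flipped. Let $Y$ denote the unused part of $X'$. By (6),

$$(10)\qquad|Y|+|W'|=tq.$$

Temporarily place the moving effects as in (7), using any $t$ flats $F_1,\ldots,F_t\in\mathcal F$. Then, in $\mathbb Z[G]$,

$$G-\mu(\varphi)=Y+W'-F_1-\cdots-F_t.$$

By (2) and Step 2, the bundles can be flipped so that $\mu(\varphi)-N\in M$. The elements $G$, $N$, $W'$ and $F_i$ all lie in $M$, so the resulting set $Y$ lies in $M$.

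By (5) and (10), $Y\cup W'$ can be partitioned into exactly $t$ members of $\mathcal F$. Use (7) once more to move the gadgets onto these flats. Every point of $G$ is now the value of exactly one effect, so $\varphi$ estimates $R$. This proves Theorem 1. □
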